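# The Atomic Superfluid Quantum Interference Device at the Heisenberg Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** The atomic superfluid quantum interference device (ASQUID) with two tunable junctions is studied without a mean-field or few-mode approximation. At half a flux quantum we prove that the lowest level of each mirror parity is nondegenerate for every atom number $N\ge2$, every finite contact repulsion and all junction strengths. Slowly opening the junctions therefore creates an equal superposition of two persistent currents. When they are closed again after a time $T$, the population bias returns to its initial value with probability $\cos^2(N\delta\Omega T/2)$, where $\delta\Omega$ is the rotation rate to be measured. The error is bounded explicitly and vanishes for slow ramps, high barriers and long $T$. For even $N$ the junctions need not be equal. A second sequence gives the same fringe in the circulation of the ring. Finally, we show that this sensitivity is optimal, including its constant, for schemes that stay near the ground state. The ramp time is controlled by a gap that is always positive, and that we bound explicitly at weak coupling.

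## I. Introduction

Atomtronics builds circuits out of ultracold neutral atoms [1]. Its counterpart of the SQUID is the ASQUID, a Bose gas in a ring trap interrupted by laser barriers. Rotation plays the role of the magnetic flux, so the device is a compact gyroscope. Phase slips [2], the Josephson effect [3] and the modulation of the critical current by rotation [4] have all been observed.

Tan and Liu [5] developed a mean-field theory of the ASQUID with two tunable junctions. They found that the critical population bias $Z_c$ and the critical time $t_c$ vary with the rotation rate $\Omega$ with period $\Omega_0/2$. Here $\Omega_0=h/(m\pi r_0^2)$, with $m$ the atomic mass and $r_0$ the ring radius. They concluded that $\Omega_0$ sets the sensitivity and that unequal junctions degrade it. Two-mode theories give the critical bias analytically and predict a parity-protected qubit at half flux [6,7]. More recently, Nesti and Pezzè proposed mean-field spectroscopy of Josephson modes [8], and Baak and Fischer computed the ground-state Fisher information of a few bosons numerically [9].

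Superpositions of two flows promise a resolution proportional to $1/N$, the Heisenberg limit. They have been studied for strong repulsion [10–13], for attraction [14], and in a two-mode model of vortex orbitals [15]. These works rely on numerics, limiting couplings or effective models. At weak repulsion the two flows are coupled very weakly, which makes their direct mixing slow for large $N$ [11,15]. In collective-spin models this difficulty is avoided by an adiabatic passage that conserves a parity [16–18], and we borrow that idea. It requires that no level of the same parity crosses the one being followed. To our knowledge this has not been established for the many-body ring, where the flux defeats the usual positivity argument.

In this work we prove the absence of such crossings at every repulsion. It follows that tuning the junctions alone produces fringes of period $2\pi/NT$ in $\Omega$, finer than those of Ref. [5] by the factor $N\Omega_0T/4\pi$.

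The model is defined in Sec. II and its lowest levels are determined in Sec. III. The fringes are derived in Sec. IV. Section V treats the ramp time, Sec. VI proves optimality, and Sec. VII concludes.

## II. Model

We measure energies in units of $\hbar\Omega_0/4=\hbar^2/2mr_0^2$ and times in units of $4/\Omega_0$. Only $T$ denotes a time in physical units. Up to a constant, $N\ge2$ bosons in the rotating frame are described by

$$
\sum_j\Big[\Big(-i\partial_j-\frac{2\Omega}{\Omega_0}\Big)^2+b_1\delta(\theta_j)+b_2\delta(\theta_j-\pi)\Big]+2c\sum_{i<j}\delta(\theta_i-\theta_j). \tag{1}
$$

The barrier heights $b=(b_1,b_2)$ range over $[0,\infty]^2$. A junction is open at $b_i=0$, is a weak link at large $b_i$, and is closed at $b_i=\infty$. We assume $0<c<\infty$. In the notation of Ref. [5], $c=4\pi\tilde U/(N\hbar\Omega_0)$.

The regions $0<\theta<\pi$ and $-\pi<\theta<0$ contain $N_1$ and $N_2$ atoms. We write $D=N_1-N_2$, so the population bias is $Z=D/N$.

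We work at $\Omega=\Omega_0/4+\delta\Omega$. The offset is half a flux quantum and can be supplied by moving the barriers [4]. Multiplying the wave function by $e^{-i\sum_j\theta_j/2}$ makes it antiperiodic in every angle. After dropping a constant, Eq. (1) becomes

$$
H-2\nu\Lambda,\qquad H=H_{\rm kin}+V+W,\qquad \Lambda=-i\sum_j\partial_j,\qquad \nu=\frac{2\,\delta\Omega}{\Omega_0}. \tag{2}
$$

Here $H_{\rm kin}=-\sum_j\partial_j^2\ge N/4$, $V$ is the barrier term and $W$ is the interaction. The operator $H$ is defined by its quadratic form on functions with square-integrable gradient that vanish at closed junctions. Its spectrum is discrete.

An antiperiodic function satisfies $2f(\theta)=-\int_\theta^{\theta+2\pi}f'$, hence $|f(\theta)|^2\le\frac\pi2\int|f'|^2$. This and the Cauchy–Schwarz inequality give

$$
\sum_j\delta(\theta_j-\theta)\le\frac\pi2H_{\rm kin},\qquad W\le\frac\pi2cN\,H_{\rm kin},\qquad \Lambda^2\le NH_{\rm kin}. \tag{3}
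$$

The mirror $R:\theta_j\to-\theta_j$ commutes with $H$ even when $b_1\ne b_2$, and it reverses $\Lambda$ and $D$.

Let $\Psi_0$ be the unique positive ground state of the open ring at rest. In the present gauge the flows with winding numbers 0 and 1 are

$$
|0\rangle=e^{-i\sum_j\theta_j/2}\Psi_0,\qquad |1\rangle=R|0\rangle=e^{i\sum_j\theta_j/2}\Psi_0 .
$$

They have $\Lambda=-N/2$ and $\Lambda=N/2$. By Galilean invariance each is the lowest state of the open ring with that value of $\Lambda$.

## III. The Lowest Levels for Static Josephson Junctions

Let $E_\pm$ be the lowest levels of $H$ in the sectors $R=\pm1$.

**Theorem 1.** For all $N\ge2$ and $0<c<\infty$:

(a) For every $b\in[0,\infty]^2$, the level $E_\pm$ has a unique eigenstate $\varphi_\pm$ in its sector.

(b) If both junctions are open, $\varphi_\pm=(|1\rangle\pm|0\rangle)/\sqrt2$.

(c) If both are closed and $N$ is even, $\varphi_+$ has $D=0$ and $\varphi_-$ has $D^2=4$. If both are closed and $N$ is odd, both states have $D^2=1$.

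The proof folds the ring along the mirror axis, which turns the flux into boundary conditions. We then identify the states by the overlap argument of Lieb and Mattis [19]. Related changes of basis have been used for frustrated ladders [20] and spinor bosons [21].

*Folding.* Write $\theta_j=z_jx_j$ with $z_j=\pm1$ and $0\le x_j\le\pi$. Give each atom a label $\sigma_j\in\{e,o\}$, for even and odd, and set

$$
\Psi(z_1x_1,\dots,z_Nx_N)=2^{-N/2}\sum_\sigma F_\sigma(x)\prod_{j:\,\sigma_j=o}(iz_j). \tag{4}
$$

The map $\Psi\mapsto F$ is unitary, and $F$ is symmetric under permutations of the pairs $(x_j,\sigma_j)$. The mirror becomes $R=(-1)^{N_o}$, where $N_o$ counts the labels $o$.

Continuity makes $F_\sigma$ vanish at $x_j=0$ when $\sigma_j=o$. Antiperiodicity makes it vanish at $x_j=\pi$ when $\sigma_j=e$. The kinetic energy is $\sum_\sigma\int|\nabla F_\sigma|^2$. The barriers add $\frac{b_1}2|F_\sigma|^2$ on the faces $x_j=0$ with $\sigma_j=e$, and $\frac{b_2}2|F_\sigma|^2$ on the faces $x_j=\pi$ with $\sigma_j=o$. None of these terms mixes different $\sigma$.

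Atoms 1 and 2 interact when $x_1=x_2$ and $z_1=z_2=z$. Their labels then enter Eq. (4) through $\frac12[F_{ee}-F_{oo}+iz(F_{eo}+F_{oe})]$, and Bose symmetry gives $F_{eo}=F_{oe}$ there. Summing over $z$ yields

$$
\langle W\rangle=c\binom N2\sum_{\sigma'}\int_{x_1=x_2}\Big(|F_{ee\sigma'}-F_{oo\sigma'}|^2+4|F_{eo\sigma'}|^2\Big), \tag{5}
$$

where $\sigma'$ denotes the remaining labels. The minus sign comes from the factor $i$ in Eq. (4).

The energy form is therefore real, and it does not increase when every $F_\sigma$ is replaced by $|F_\sigma|$. By the first Beurling–Deny criterion (Ref. [22], Theorem XIII.50), this implies that $e^{-tH}$ maps nonnegative functions to nonnegative functions in each sector.

*Proof of (a).* Let $F\ge0$ be a ground state of a sector, with energy $E$, and let $A$ be the set of $(x,\sigma)$ where it is positive. If $0\le f\le F$, then $0\le e^{-tH}f\le e^{-tE}F$. Such $f$ span a dense subspace of $L^2(A)$, so the indicator function $1_A$ commutes with $H$.

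Now take $f_\sigma=\prod_j\sin x_j$ for every $\sigma$ in the sector. Then $1_Af$ has finite energy, so $1_A$ has a locally square-integrable gradient inside each cube $(0,\pi)^N$. It is therefore constant on each cube, and by Bose symmetry it depends only on $N_o$.

The matrix element of $H$ between $1_Af$ and $(1-1_A)f$ must vanish. By Eq. (5) it is strictly negative if $A$ contains exactly one of two values $N_o$ and $N_o+2$. Hence $A$ is the whole sector, and every nonnegative ground state is positive almost everywhere.

If $F$ is any real ground state, $|F|$ is one too. The functions $|F|\pm F$ are then nonnegative ground states or zero. They have disjoint supports, so one of them vanishes. Every real ground state thus has one sign, and no two can be orthogonal. From now on $\varphi_\pm$ are taken positive in the folded representation.

*Proof of (b).* At $b=0$, $\Lambda^2$ commutes with $H$ and $R$, so $\varphi_\pm$ are its eigenstates. The orbital $e^{i\theta/2}$ has the positive folded components $\sqrt2\cos(x/2)$ and $\sqrt2\sin(x/2)$. Its $N$-fold product therefore overlaps both $\varphi_+$ and $\varphi_-$. This product has $\Lambda^2=N^2/4$, so $\varphi_\pm$ have the same value. The lowest such states are $(|1\rangle\pm|0\rangle)/\sqrt2$.

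*Proof of (c).* With both junctions closed, $D^2$ commutes with $H$ and $R$. Let $a_e^\dagger$ and $a_o^\dagger$ create the orbital $\sin x$ with label $e$ and $o$. Then $a_{1,2}^\dagger=(a_e^\dagger\mp ia_o^\dagger)/\sqrt2$ create atoms in regions 1 and 2, and

$$
C\equiv a_e^{\dagger2}+a_o^{\dagger2}=2a_1^\dagger a_2^\dagger,\qquad a_e^\dagger a_o^\dagger=\tfrac i2\big(a_1^{\dagger2}-a_2^{\dagger2}\big).
$$

For $N=2l$, the states $C^l|{\rm vac}\rangle$ and $a_e^\dagger a_o^\dagger C^{l-1}|{\rm vac}\rangle$ have $R=+1$, $D^2=0$ and $R=-1$, $D^2=4$. For $N=2l+1$, the states $a_e^\dagger C^l|{\rm vac}\rangle$ and $a_o^\dagger C^l|{\rm vac}\rangle$ have opposite parities and $D^2=1$. All four are nonnegative, so each shares its value of $D^2$ with the ground state of its sector. ∎

The proof of (a) needs only that the one-body terms do not mix $e$ and $o$. It therefore also covers mirror-symmetric barriers of finite width and the tunneling Hamiltonian of Ref. [5].

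The levels and the states $\varphi_\pm$ are continuous on the compact square $[0,\infty]^2$. At infinite height this follows from monotone convergence of the forms [23] and compactness of the resolvent. Hence the gap above $E_\pm$ within its own sector has a positive lower bound that depends only on $N$ and $c$.

We will also use

$$
E_\pm\le N^3. \tag{6}
$$

To see this, put $\lfloor N/2\rfloor+1$ impenetrable bosons in one closed region and the rest in the other. The lowest such state has energy at most $N^3$, and its combinations with its mirror image are trial states for both sectors.

## IV. The Interference Fringes for Dynamical Josephson Junctions

A ramp is a twice continuously differentiable path of finite heights $b(s)$, $0\le s\le1$, traversed in a time $\tau$. Primes now denote $s$ derivatives. Choose $\kappa\ge1$ with

$$
|b_i'|\le\kappa(1+b_i),\qquad |b_i''|\le\kappa^2(1+b_i).
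$$

If $\ln(1+b_i)$ is linear in $s$, then $\kappa$ grows only logarithmically with the largest height.

Let $\Delta>0$ be the smallest gap above $E_\pm$ within a sector, taken along the ramp and along its continuation $\lambda b(0)$, $\lambda\ge1$. Define

$$
\rho=1+\frac{N^3}{\Delta},\qquad \epsilon=\frac{80\kappa^2\rho^3}{\tau}+4N^2|\nu|\tau. \tag{7}
$$

The first sequence starts with both heights at least $b_*$. For even $N$ the initial state is $\varphi_+$. For odd $N$ it is $(\varphi_+\pm i\varphi_-)/\sqrt2$, with either sign. As shown below, for closed junctions these are the ground states with a definite imbalance $D_0$, equal to $0$ or $\pm1$. The junctions are ramped to $b=0$, left open for a time $T$, and ramped back. The atoms are then counted.

**Theorem 2.** Let $N$ be even, with any $b_1(s)$ and $b_2(s)$, or let $N$ be odd with $b_1(s)=b_2(s)$. The probability $P$ of finding $D=D_0$ satisfies

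$$
\Big|P-\cos^2\frac{N\delta\Omega\,T}{2}\Big|\le3\epsilon+\frac{8\rho N^2}{\sqrt{b_*}}. \tag{8}
$$

*Following the levels.* We first show that a ramp takes $\varphi_\pm(0)$ to $e^{-i\tau\int E_\pm ds}\varphi_\pm(1)$ with an error of at most $\epsilon$ in norm. This is the usual adiabatic argument [24], with the constants kept. The evolution exists because the form of $H$ is twice continuously differentiable on a fixed domain [25].

Fix a sector and omit its index. Let $G$ be the inverse of $H-E$ on the complement of $\varphi$, with $G\varphi=0$. Define $\|f\|_H^2=\langle f|H|f\rangle/E$, so that $\|f\|_H\ge\|f\|$.

By Eq. (6), both $GH$ and $G$ have norm at most $\rho$. Any form $X$ on the sector with $\pm X\le xH$ therefore obeys

$$
\|GXf\|_H\le x\rho\|f\|_H,\qquad \|G^2Xf\|_H\le x\rho^2\|f\|_H .
$$

By Eq. (3), one may take $x=\pi\kappa$ for $H'$, $x=2\pi\kappa$ for $H'-E'$, and $x=\pi\kappa^2$ for $H''$.

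Since $\varphi$ is real and normalized, $\varphi'=-GH'\varphi$. Put $\eta=G\varphi'$. Differentiating $(H-E)\eta=\varphi'$ once and $(H-E)\varphi=0$ twice gives

$$
\eta'=-G^2\big[2(H'-E')\varphi'+H''\varphi\big]-G(H'-E')\eta-\langle\varphi'|\eta\rangle\varphi .
$$

It follows that

$$
\|\varphi'\|_H\le\pi\kappa\rho,\qquad \|\eta\|_H\le\pi\kappa\rho^2,\qquad \|\eta'\|\le(7\pi^2+\pi)\kappa^2\rho^3 .
$$

The trial state $\xi=\varphi+i\eta/\tau$ satisfies

$$
i\xi'-\tau(H-E-2\nu\Lambda)\xi=-\eta'/\tau+2\nu\tau\Lambda\xi .
$$

We may assume $\tau\ge\pi\kappa\rho^2$, since otherwise $\epsilon>2$. Then $\|\xi\|_H\le2$, and Eqs. (3) and (6) give $\|\Lambda\xi\|\le2N^2$. By unitarity, the error is at most the integrated norm of the right-hand side plus $\|\eta\|/\tau$ at the two ends. This sum is below $\epsilon$.

*Finite barriers.* Let $n(\theta)$ be the one-particle density of $\varphi$, normalized to one. Test the eigenvalue equation with $\varphi/\sqrt{n(\theta_1)+y}$, where $y>0$, and take the real part. The kinetic term of atom 1 is nonnegative because

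$$
(\partial_\theta n)^2\le4n\int|\partial_1\varphi|^2\,d\theta_2\cdots d\theta_N .
$$

All other contributions of $H$ are nonnegative too. Keeping only a barrier term of atom 1 and letting $y\to0$ gives, at junction $i$,

$$
b_i\sqrt n\le E\int\sqrt n\,d\theta\le\sqrt{2\pi}\,E .
$$

Along $\lambda b(0)$ we therefore have $\langle V\rangle\le4\pi NE^2/\lambda b_*$, and

$$
\|\lambda\partial_\lambda\varphi\|=\|GV\varphi\|\le\rho\sqrt{\langle V\rangle/E}\le\rho N^2\sqrt{4\pi/\lambda b_*}.
$$

Integrating over $\lambda\ge1$ shows that $\varphi_\pm$ lie within $8\rho N^2/\sqrt{b_*}$ of the states for closed junctions.

*The fringe.* In the open ring, Theorem 1(b) gives $E_+=E_-$ and $\Lambda\varphi_\pm=(N/2)\varphi_\mp$. Up to a common phase, the evolution during the time $T$ is exactly

$$
\varphi_\pm\longmapsto\cos\vartheta\;\varphi_\pm+i\sin\vartheta\;\varphi_\mp,\qquad \vartheta=\frac{N\delta\Omega\,T}{2}. \tag{9}
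$$

Consider even $N$ with closed junctions. The state $D\varphi_-$ is an even eigenstate of energy $E_-$ orthogonal to $\varphi_+$, so $E_+<E_-$ and $\varphi_+$ is the true ground state. The ideal sequence ends in $\varphi_+$ with weight $\cos^2\vartheta$ and in $\varphi_-$ with weight $\sin^2\vartheta$. By Theorem 1(c) these states have $D=0$ and $D=\pm2$. The phases gathered during the ramps drop out.

For odd $N$ and equal junctions, the second mirror $\theta_j\to\pi-\theta_j$ commutes with $H$. On antiperiodic functions it anticommutes with $R$. Hence $E_+=E_-$ throughout, and the ramps add only a common phase.

With closed junctions, $D\varphi_+$ is then a normalized odd ground state. Since $D$ is purely imaginary in the folded representation, $D\varphi_+=\pm i\varphi_-$. The two states $(\varphi_+\pm i\varphi_-)/\sqrt2$ are thus those with $D=1$ and $D=-1$. Equation (9) returns each to itself with probability $\cos^2\vartheta$ and otherwise takes it to the other.

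Each ramp acts on a superposition of two states and contributes an error of at most $\sqrt2\,\epsilon$. Probabilities computed from two unit vectors differ by at most their distance. Adding the finite-barrier error proves Eq. (8). ∎

To see the resulting sensitivity, take $|\delta\Omega|\le\pi/NT$ and $\tau=\sqrt{\Omega_0T}$. For a fixed ramp shape, $\epsilon=O(T^{-1/2})$, and the ramps occupy a vanishing fraction of the total time. The last term of Eq. (8) is removed by increasing $b_*$.

The limiting fringe carries Fisher information $N^2T^2$ per run, compared with $NT^2$ for independent atoms sharing the same two flows. Its period does not depend on the radius, the mass or the interaction. For even $N$, unequal junctions affect neither its period nor its contrast.

This readout requires counting single atoms. A second sequence avoids that. Call a ramp a *pulse* if

$$
b(0)=b(1)=0,\qquad \tau\int_0^1(E_--E_+)\,ds=\frac\pi2\pmod{2\pi}.
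$$

A barrier pulse was proposed for a similar purpose in a three-site ring [26].

Pulses exist for every $N$ and $c$. At $b=(0,\infty)$ the ring is a box, whose unique ground state is even, so $E_->E_+$. By continuity the same holds at large finite $b_2$. A path that dwells there has a nonzero integral, and arbitrarily long durations $\tau$ then satisfy the condition.

**Corollary.** For any $N\ge2$, start from the gas at rest, $|0\rangle$. Apply a pulse, wait for a time $T$, and apply the same pulse again. The probability of finding winding number 1 differs from $\cos^2(N\delta\Omega T/2)$ by at most $3\epsilon$.

Indeed, an ideal pulse multiplies $\varphi_-$ by $-i$ relative to $\varphi_+$. The first pulse gives $(\varphi_++i\varphi_-)/\sqrt2$. Equation (9) and the second pulse turn this into $\cos\vartheta\,|1\rangle-\sin\vartheta\,|0\rangle$. The ramp errors add as before. The two outcomes differ in angular momentum by $N\hbar$, at the price of calibrating the pulse duration.

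## V. The Ramp Time for Symmetric Josephson Junctions

The tunnel splitting between the two flows does not appear in Eq. (8). Only the gap within a sector does. We now bound this gap for even $N$ and $b_1=b_2$.

The lowest one-body level is a doublet with energy $k^2$, where $2k\cot k\pi=-b_1$ and $\frac12\le k\le1$. Its normalized folded orbitals are $u(x)\propto\sin k(\pi-x)$ with label $e$ and $u(\pi-x)$ with label $o$. The next level is at least $5/4$ higher.

Let $\Pi$ project on states with all atoms in the doublet, and let $\mathbf S$ be its collective spin, with $S_z=N/2-N_o$. Equation (5) gives

$$
\Pi W\Pi=c\big[(I-J)S_z^2+2JS_y^2\big]+{\rm const},
$$

$$
I=\int_0^\pi u^4\,dx,\qquad J=\int_0^\pi u(x)^2u(\pi-x)^2\,dx .
$$

The Cauchy–Schwarz inequality gives $I\ge J$. The integral $J$ is positive and continuous in $k$, and equals $1/2\pi$ at $k=1/2$. Its minimum $J_0$ is thus a positive numerical constant, at most $1/2\pi$.

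The gap of $\gamma S_z^2+S_y^2$ in either sector is nondecreasing in $\gamma$, by an argument like that of Ashbaugh and Benguria [27]. In the basis $S_z=M$, this operator is tridiagonal within a sector, has negative off-diagonal entries, and is symmetric under $M\to-M$. Its lowest eigenvector $v_0$ is positive and even in $M$. The next one, $v_1$, is odd and changes sign once.

Summing the two eigenvalue equations shows that the increments of $r=v_1/v_0$ are negative multiples of the partial sums of $v_0v_1$. These sums have one sign, so $r$ is monotone and $r^2$ grows with $|M|$. The derivative of the gap with respect to $\gamma$ is

$$
\sum_M M^2\,(v_1^2-v_0^2),
$$

which is the covariance of $M^2$ and $r^2$ in the distribution $v_0^2$. It is therefore nonnegative.

At $\gamma=0$ the gap is at least 1. In the two-mode approximation we thus have $\Delta\ge2J_0c$ for all even $N$ and all equal heights. This is the scale of the charging energy, $\tilde U/N$.

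The approximation can be removed at weak coupling. Put $g=\pi cN/2$, $Q=1-\Pi$ and $H_1=H_{\rm kin}+V-Nk^2$, so that $H_1\ge\frac54Q$. Equation (3) gives

$$
\Pi W\Pi\le gN,\qquad QWQ\le g(H_1+NQ)\le\tfrac32gNH_1 .
$$

Since $W\ge0$, we have $W\ge(1-y)\Pi W\Pi-y^{-1}QWQ$ for any $y>0$. Choosing $y=3gN$ yields

$$
H-Nk^2\ge\Pi W\Pi+\tfrac12H_1-3g^2N^2 .
$$

By the min–max principle, the gap in each sector is at least $\min(2J_0c,\;\frac58-gN)-3g^2N^2$. Hence, in the full model,

$$
\Delta\ge2J_0c-8c^2N^4. \tag{10}
$$

Here we used that the minimum equals $2J_0c$ whenever the right-hand side of Eq. (10) is positive.

For example, $c=J_0/8N^4$ gives $\Delta\ge J_0c$. The barrier height and all times required by Eq. (8) are then polynomial in $N$ and in the inverse error. The powers obtained this way are large, and we have not tried to optimize them.

## VI. The Sensitivity Limit for Arbitrary Josephson Junctions

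Let the barriers be varied in any way for a time $T$, starting from a state that does not depend on the rotation. Let $\psi_1$ and $\psi_2$ be the states evolved at the rates $\Omega_1$ and $\Omega_2$. Their angle $\beta=\arccos|\langle\psi_1|\psi_2\rangle|$ determines how well any measurement can tell them apart. Let $B(t)\ge0$ be $H(t)$ minus its ground-state energy.

**Theorem 3.** If $\langle B(t)\rangle\le\mu N$ in both states at all times, then

$$
\beta\le\tfrac12N|\Omega_1-\Omega_2|\,T\sqrt{1+\mu}+2\sqrt\mu. \tag{11}
$$

The proof uses the boost familiar from Bloch's theorem on persistent currents [28]. Multiplying a state by $e^{\pm i\sum_j\theta_j}$ changes its energy by $N\pm2\langle\Lambda\rangle$. The result cannot lie below the ground state, so

$$
\pm2\Lambda\le N+B. \tag{12}
$$

Up to a phase, write $\psi_2=\cos\beta\,\psi_1+\sin\beta\,\psi_\perp$, with $\psi_\perp$ normalized and orthogonal to $\psi_1$. The Schrödinger equation gives

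$$
|\dot\beta|\le2|\nu_1-\nu_2|\,|\langle\psi_1|\Lambda|\psi_\perp\rangle| .
$$

The triangle inequality gives $\langle\psi_\perp|B|\psi_\perp\rangle\le4\mu N/\sin^2\beta$. Equation (12) and the Cauchy–Schwarz inequality for forms then imply

$$
|\dot\beta|\le N|\nu_1-\nu_2|\sqrt{1+\mu}\,\sqrt{1+4\mu/\sin^2\beta}.
$$

Separating variables and using

$$
\int_0^\beta\frac{\sin y\;dy}{\sqrt{\sin^2y+4\mu}}=\arcsin\frac1{\sqrt{1+4\mu}}-\arcsin\frac{\cos\beta}{\sqrt{1+4\mu}}\ge\beta-2\sqrt\mu
$$

proves Eq. (11). ∎

As $\mu\to0$, two rates can be distinguished with certainty only if they differ by at least $\pi/NT$. The evolution in Eq. (9) stays in the ground level and gives equality in Eq. (11). Theorem 2 distinguishes $\delta\Omega=0$ from $\delta\Omega=\pi/NT$ in one run with vanishing error, so the constant is sharp.

A steeper fringe requires a finite excitation energy per atom. The scheme of Ref. [15], for instance, gains a factor of two by placing all atoms in excited orbitals.

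## VII. Conclusions

We have shown that the ASQUID reaches the Heisenberg limit by tuning its junctions alone, for every atom number $N\ge2$ and every finite contact repulsion. Folding the ring excludes level crossings within a mirror sector at half flux. The population bias, or the circulation, then displays fringes of period $2\pi/NT$. No scheme that stays near the ground state does better. The period $\Omega_0/2$ of the critical bias and the critical time is therefore not the limit of the device.

The results assume a pure initial state, no atom loss, no tilt between the two regions, and prior knowledge of $\Omega$ to within half a fringe. We have proved that the gap is positive at all couplings, but have bounded its dependence on $N$ only for weak coupling, even $N$ and equal junctions. A polynomial bound at fixed $\tilde U/\hbar\Omega_0$ and large $N$ remains open.

## References

[1] L. Amico et al., Rev. Mod. Phys. **94**, 041001 (2022).

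[2] K. C. Wright et al., Phys. Rev. Lett. **110**, 025302 (2013).

[3] C. Ryu, P. W. Blackburn, A. A. Blinova, and M. G. Boshier, Phys. Rev. Lett. **111**, 205301 (2013).

[4] C. Ryu, E. C. Samson, and M. G. Boshier, Nat. Commun. **11**, 3338 (2020).

[5] J. Tan and B. Liu, arXiv:2411.17211.

[6] D. M. Jezek and H. M. Cataldo, arXiv:2111.10254.

[7] H. M. Cataldo, arXiv:2403.13930.

[8] G. Nesti and L. Pezzè, arXiv:2607.08345.

[9] Y.-J. Baak and U. R. Fischer, arXiv:2608.04082.

[10] D. W. Hallwood, T. Ernst, and J. Brand, Phys. Rev. A **82**, 063623 (2010).

[11] D. W. Hallwood and J. Brand, arXiv:1109.1853.

[12] C. Schenke, A. Minguzzi, and F. W. J. Hekking, arXiv:1108.5075.

[13] S. Ragole and J. M. Taylor, Phys. Rev. Lett. **117**, 203002 (2016).

[14] P. Naldesi et al., arXiv:1901.09398.

[15] S. Dengis, N. Dupont, P. Schlagheck, and N. Goldman, arXiv:2606.29509.

[16] C. Lee, Phys. Rev. Lett. **97**, 150402 (2006).

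[17] M. Zhuang, J. Huang, Y. Ke, and C. Lee, Ann. Phys. (Berlin) **532**, 1900471 (2020).

[18] T. Hatomura, A. Yoshinaga, Y. Matsuzaki, and M. Tatsuta, arXiv:2104.02898.

[19] E. Lieb and D. Mattis, J. Math. Phys. **3**, 749 (1962).

[20] T. Hakobyan, arXiv:cond-mat/0702148.

[21] H. Katsura and H. Tasaki, Phys. Rev. Lett. **110**, 130405 (2013).

[22] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, New York, 1978).

[23] B. Simon, J. Funct. Anal. **28**, 377 (1978).

[24] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950).

[25] J. Kisyński, Studia Math. **23**, 285 (1964).

[26] J. A. Dunningham and D. Hallwood, Phys. Rev. A **74**, 023601 (2006).

[27] M. S. Ashbaugh and R. Benguria, Proc. Am. Math. Soc. **105**, 419 (1989).

[28] D. Bohm, Phys. Rev. **75**, 502 (1949).
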